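\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,microtype}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bfg}{{\bar{\mathfrak g}}}
\newcommand{\bfn}{{\bar{\mathfrak n}}}
\newcommand{\bC}{\mathbb C}
\newcommand{\II}{\mathcal I}
\newcommand{\Bind}{\mathbf B}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Global Weyl modules for thin Lie algebras: a short proof]
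{A short proof of finite-dimensionality of global Weyl modules for thin Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko and Mozgovoy proved that global Weyl modules over a thin Lie algebra
have finite dimension, as do all truncations of modules induced from
finite-dimensional ones. We give a short direct proof: the image of the Lie
algebra in the endomorphisms of such a module has a finite basis of nilpotent
operators, so only finitely many Poincar\'e--Birkhoff--Witt monomials act
nontrivially. The same argument gives an explicit bound on the dimension and
determines exactly which Lie algebras, thin or not, satisfy the conclusion.
\end{abstract}

\maketitle

\section{Introduction}

The study of Weyl modules began with the work of Chari and Pressley \cite{CP} on
affine Lie algebras, and was later carried over to currents on affine varieties
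\cite{FL} and to root-graded Lie algebras \cite{MNS}. In these settings global
Weyl modules usually have infinite dimension, although finite-dimensional ones
occur for Borel--de Siebenthal pairs \cite{CKO}.

Dotsenko and Mozgovoy \cite{DM} found a large class of Lie algebras whose global
Weyl modules all have finite dimension. Let $\bfg$ be a Lie algebra that is
integrable over a finite-dimensional semisimple subalgebra $\fg$. They call
$\bfg$ \emph{thin} if each irreducible $\fg$-module occurs in it finitely many
times and the trivial module does not occur. The basic example is the algebra
$L_0(\mathsf H_2)$ formed by those polynomial Hamiltonian vector fields on
$\bC^2$ that vanish at zero. For a finite set $\Om$ of dominant weights and an
integrable $\fg$-module $V$, let $\Bind_\Om(V)$ be the largest quotient of
$U(\bfg)\otimes_{U(\fg)}V$ whose irreducible $\fg$-summands have highest weights
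in $\Om$. When $\Om$ consists of the dominant weights $\mu\le\la$, one writes
$\Bind_{\le\la}$. We give a new proof of their main result in its general form.

\begin{itheorem}[{\cite[\S3.3]{DM}}]
Let $\bfg$ be thin and let $V$ be a finite-dimensional $\fg$-module. Then
$\dim\Bind_\Om(V)<\infty$ for every finite set $\Om$ of dominant weights. In
particular, $\dim\Bind_{\le\la}(V)<\infty$ for every weight $\la$.
\end{itheorem}

The only earlier proof known to us is that of \cite{DM}, which we describe and
cite following the arXiv version. It goes through commutative algebra. One first
proves that a truncated symmetric algebra has finite dimension, by showing that
its generators of weight zero are integral over the subalgebra generated by the
others. One then replaces $\Om$ by a second finite set, in order to pass from
$\Bind_\Om(V)$ to a truncation of $U(\bfg)$. Finally, one compares the associated
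graded module of that truncation with the truncated symmetric algebra.

We work directly with the image of $\bfg$ in $\End(\Bind_\Om(V))$ and show that
it has a finite basis of nilpotent operators. Ordered monomials in this basis
then finish the proof. The auxiliary commutative algebra, the integral
dependence, the change of $\Om$ and the associated graded module are no longer
needed. Besides the elementary theory of semisimple Lie algebras, we use only the
easy (spanning) half of the Poincar\'e--Birkhoff--Witt theorem.

Three observations in our proof have counterparts for the truncated symmetric
algebra in \cite[\S3.3]{DM}: summands of large highest weight vanish, vectors of
nonzero weight are nilpotent, and vectors of weight zero are obtained from the
latter by applying root vectors. The use of exponentials to turn a generating set
of a Lie algebra into a spanning set is classical. It appears in Kac's treatment
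of local finiteness of integrable modules \cite[\S3.8]{Kac}, and in the proof by
Cohen, Steinbach, Ushirobira and Wales that a Lie algebra generated by extremal
elements is spanned by them \cite[\S2]{CSUW}. Our contribution is to notice that
this device proves the whole theorem once $\bfg$ is replaced by its image. The
proof does not rely on any result of these works.
\medskip

Section \ref{sec:prelim} contains the definitions. In Section \ref{sec:findim},
we prove the theorem, apply it to global Weyl modules, and extract from the proof
a dimension bound and a necessary and sufficient condition for
finite-dimensionality.

\section{Integrable modules and their truncations}\label{sec:prelim}

\subsection{Notation}
The ground field is $\bC$. Fix a finite-dimensional semisimple Lie algebra $\fg$,
a Cartan subalgebra $\fh$, and a choice of positive roots in the root system
$\Delta$. Write $P$ for the weight lattice, $P_+$ for the set of dominant
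weights, and $L(\mu)$ for the irreducible module of highest weight $\mu\in P_+$.
As in \cite{DM}, the relation $\mu\le\la$ on $P$ means that $\la-\mu$ is a
combination of positive roots with nonnegative rational coefficients. The set
$P_+^{\le\la}=\{\mu\in P_+\mid\mu\le\la\}$ is finite, since its elements satisfy
$(\mu,\mu)\le(\la,\mu)$ and hence $|\mu|\le|\la|$.

A $\fg$-module $V$ is \emph{integrable} if it is a sum of finite-dimensional
submodules or, equivalently, a direct sum of modules $L(\mu)$. We write
$[V:L(\mu)]$ for the multiplicities, $V_\nu$ for the weight spaces, and
$P(V)=\{\nu\in P\mid V_\nu\ne0\}$.

\begin{definition}[\cite{DM}]
We call an integrable module $V$ \emph{thin} if $[V:L(0)]=0$ and
$[V:L(\mu)]<\infty$ for all $\mu\in P_+$.
\end{definition}

By complete reducibility, quotients of thin modules are thin.

\subsection{Truncations}\label{sec:trunc}
From now on, $\bfg\supset\fg$ is a Lie algebra that is integrable under the
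adjoint action of $\fg$, and $\II(\bfg)$ is the category of $\fg$-integrable
$\bfg$-modules. For an integrable $\fg$-module $V$, the induced module
$N=U(\bfg)\otimes_{U(\fg)}V$ lies in $\II(\bfg)$, because as a $\fg$-module it is
a quotient of $\bigoplus_{k\ge0}\bfg^{\otimes k}\otimes V$. Given a finite set
$\Om\subset P_+$, let $N'$ be the sum of all $\fg$-submodules of $N$ isomorphic
to some $L(\mu)$ with $\mu\notin\Om$, and put
\[
\Bind_\Om(V)=N/U(\bfg)N'.
\]
The choice $\Om=P_+^{\le\la}$ gives $\Bind_{\le\la}(V)$. By construction, the
$\bfg$-module $\Bind_\Om(V)$ is generated by the image of $V$, and its weights
lie in the finite set $\Pi_\Om=\bigcup_{\mu\in\Om}P(L(\mu))$.

\section{Finite-dimensionality}\label{sec:findim}

\subsection{Proof of the main result}
By the last sentence of Section \ref{sec:trunc}, the theorem of the introduction
is the case $M=\Bind_\Om(V)$ of the following statement.

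\begin{theorem}\label{main}
Let $\bfg$ be thin. If $M\in\II(\bfg)$ is finitely generated and $P(M)$ is
finite, then $M$ is finite-dimensional.
\end{theorem}

\begin{proof}
Let $\fa\subset\End(M)$ be the image of $\bfg$. It is a quotient of $\bfg$, hence
a thin $\fg$-module. Since $\fa_\mu M_\nu\subset M_{\mu+\nu}$ and $P(M)$ is
finite, every element of $\fa_\mu$ with $\mu\ne0$ is a nilpotent operator, and
the set $P(\fa)\subset P(M)-P(M)$ is finite. Thus only finitely many $L(\mu)$
occur in $\fa$, each with finite multiplicity, so $\dim\fa<\infty$.

We claim that $\fa$ is spanned by its nilpotent elements. Only $\fa_0$ needs
attention. As $\fa$ has no trivial summands and root vectors generate $\fg$, we
have $\fa=\fg\cdot\fa=\sum_{\al\in\Delta}\fg_{-\al}\cdot\fa$. Hence $\fa_0$ is
spanned by commutators $[y,x]$ with $x\in\fa_\mu$, $y\in\fa_{-\mu}$ and
$\mu\ne0$. Left and right multiplication by $y$ are commuting nilpotent operators
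on $\End(M)$ with difference $\ad y$, so
\begin{equation}\label{exp}
e^{y}xe^{-y}=x+[y,x]+\sum_{k\ge2}\frac{(\ad y)^k x}{k!},
\end{equation}
where the sum is finite. The left side therefore lies in $\fa$, and it is
nilpotent because $x$ is. On the right side, $(\ad y)^kx$ has weight $(1-k)\mu$,
so every term other than $[y,x]$ is nilpotent. Solving for $[y,x]$ proves the
claim.

Choose a basis $a_1,\dots,a_d$ of $\fa$ consisting of nilpotent operators. By the
Poincar\'e--Birkhoff--Witt theorem, the ordered monomials
$a_1^{k_1}\cdots a_d^{k_d}$ span the image of $U(\bfg)$ in $\End(M)$. Only
finitely many of them are nonzero. Applying these to a finite set of generators
of $M$, we obtain a finite set that spans $M$.
\end{proof}

\begin{example}\label{ex:H2}
For $\bfg=L_0(\mathsf H_2)$, a spanning set that acts nilpotently can be written
down explicitly. Identify $\bfg$ with the span of the monomials of degree at
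least two in $\bC[p,q]$, with the bracket $[F,G]=F_pG_q-F_qG_p$. The quadratic
forms make up $\fg\cong\fsl_2$, and we take $\fh=\bC pq$. The element $p^m$ has
nonzero weight, and for $f=-q^2/2$ we have $e^{t\ad f}p^m=(p+tq)^m$. These powers
of linear forms, for $m\ge2$ and $t\in\bC$, span $\bfg$ and act nilpotently on
every $M\in\II(\bfg)$ with finitely many weights.
\end{example}

\subsection{Applications}
Put $\bfn_+=\bigoplus_{\mu>0}\bfg_\mu$ and $\bfn_-=\bigoplus_{\mu<0}\bfg_\mu$.
Global Weyl modules are defined in \cite{DM} under the assumption
$\bfg=\bfn_-\oplus\bfg_0\oplus\bfn_+$, which we need only in the next statement.
For $\la\in P_+$, the \emph{global Weyl module} $W(\la)$ is the universal object
of $\II(\bfg)$ generated by a vector $v_\la$ of weight $\la$ killed by $\bfn_+$.

\begin{corollary}[\cite{DM}]
If $\bfg=\bfn_-\oplus\bfg_0\oplus\bfn_+$ is thin, then $\dim W(\la)<\infty$ for
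all $\la\in P_+$.
\end{corollary}

\begin{proof}
All weights of $W(\la)=U(\bfn_-)U(\bfg_0)v_\la$ are $\le\la$. The highest weights
of its irreducible $\fg$-summands thus lie in the finite set $P_+^{\le\la}$. So
$W(\la)$ is a cyclic module with finitely many weights, and we may use Theorem
\ref{main}.
\end{proof}

Counting the monomials in the proof gives a crude but explicit bound.

\begin{corollary}
Let $\bfg$ be thin, let $\Om\subset P_+$ be finite and nonempty, and put
\[
n=|\Pi_\Om|,\qquad
D=\sum_{\mu\in P_+\cap(\Pi_\Om-\Pi_\Om)}[\bfg:L(\mu)]\,\dim L(\mu).
\]
Then $\dim\Bind_\Om(V)\le n^D\dim V$ for every finite-dimensional $\fg$-module
$V$.
\end{corollary}

\begin{proof}
Take $M=\Bind_\Om(V)$ in the proof of Theorem \ref{main}; then $d=\dim\fa\le D$.
If $\mu\ne0$, the $n+1$ weights $\nu,\nu+\mu,\dots,\nu+n\mu$ cannot all lie in
$\Pi_\Om$. Hence every element of $\fa_\mu$, and every conjugate of such an
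element, has zero $n$-th power. By \eqref{exp}, the basis $a_1,\dots,a_d$ can be
chosen among these operators, and then at most $n^d$ ordered monomials are
nonzero.
\end{proof}

\begin{remark}
The commutative statement on which the proof in \cite{DM} rests now follows as a
special case. If $E$ is a thin $\fg$-module, then the Lie algebra
$\bfg=\fg\ltimes E$, with $E$ abelian, is thin. For this Lie algebra,
$\Bind_\Om(L(0))$ is the truncated symmetric algebra $S_\Om(E)$ of
\cite[\S3.3]{DM}.
\end{remark}

\subsection{A necessary and sufficient condition}
Thinness entered the proof of Theorem \ref{main} at two points, and what it
supplied there cannot be weakened.

\begin{theorem}\label{criterion}
The module $\Bind_\Om(V)$ is finite-dimensional for all finite $\Om\subset P_+$
and all finite-dimensional $\fg$-modules $V$ if and only if both of the following
conditions hold.
\begin{enumerate}
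\item[(a)] Every quotient Lie algebra of $\bfg$ with finitely many weights is
finite-dimensional.
\item[(b)] $\bfg_0=\sum_{\mu\ne0}[\bfg_{-\mu},\bfg_\mu]$.
\end{enumerate}
If $[\bfg:L(\mu)]<\infty$ for all $\mu\ne0$, then \textup{(b)} alone is necessary
and sufficient.
\end{theorem}

\begin{proof}
In the proof of Theorem \ref{main}, thinness served only to deduce
$\dim\fa<\infty$ from the finiteness of $P(\fa)$, and to show that
$\fa_0=\sum_{\mu\ne0}[\fa_{-\mu},\fa_\mu]$. These two facts follow from (a) and
(b) respectively, so the conditions are sufficient.

Conversely, suppose that all the modules $\Bind_\Om(V)$ in the statement are
finite-dimensional. Then so is every finitely generated $M\in\II(\bfg)$ with
finitely many weights. Indeed, $M$ is a quotient of $\Bind_\Om(V)$, where
$\Om=P(M)\cap P_+$ and $V\subset M$ is a finite-dimensional $\fg$-submodule
containing the generators. Consider the subspace
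\[
J=\sum_{\mu\ne0}\bigl(\bfg_\mu+[\bfg_{-\mu},\bfg_\mu]\bigr),
\]
which contains $\fg$. It is an ideal, since $[\bfg_\mu,\bfg]\subset J$ for
$\mu\ne0$, and $[\bfg_0,J]\subset J$ by the Jacobi identity. The cyclic
$\bfg$-module $U(\bfg/J)$ is annihilated by $\fg$, so it has finite dimension. A
nonzero Lie algebra has an infinite-dimensional enveloping algebra, hence
$J=\bfg$, which is (b). Next, the ideal generated by $\fg$ contains
$[\fh,\bfg_\mu]=\bfg_\mu$ for all $\mu\ne0$, and therefore contains $J=\bfg$. So
the adjoint $\bfg$-module is finitely generated, as are its quotients, and (a)
follows.

Finally, assume (b) and $[\bfg:L(\mu)]<\infty$ for all $\mu\ne0$. If a quotient
Lie algebra $\fa$ of $\bfg$ has finitely many weights, then
$E=\bigoplus_{\mu\ne0}\fa_\mu$ is finite-dimensional, and $\fa=E+[E,E]$ by (b).
Thus (a) holds.
\end{proof}

\begin{example}
The polynomials of degree at most two in $\bC[p,q]$, with the bracket of Example
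\ref{ex:H2}, form a Lie algebra $\bfg\cong L(0)\oplus L(1)\oplus L(2)$ that is
not thin. Its weight zero space is spanned by $1=[p,q]$ and $4pq=[p^2,q^2]$, so
the functors $\Bind_\Om$ still preserve finite-dimensionality. Neither condition
of Theorem \ref{criterion} implies the other: for $\fg=\fsl_2$, the algebra
$\mathfrak{gl}_2$ satisfies only (a), while $\fsl_2\otimes\bC[t]$ satisfies only
(b).
\end{example}

\end{document}
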